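# Exact recovery rates after localized perturbations in complex dynamical networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A synchronized network that is hit at one node needs some time to resynchronize. Mitra et al. introduced the single-node recovery time (SNRT) to measure this time, and related it numerically to the topology and to the global relaxation time (GRT). We determine the SNRT to leading order for every connected undirected network of identical oscillators. The synchronized motion may be stationary, periodic or chaotic, and the perturbations may have any size.

For almost every nonlinear coupling with a given linearization, recovery to accuracy $\delta$ after a perturbation of node $i$ takes time $(1+o(1))\,r_i^{-1}\ln(1/\delta)$. Here $r_i$ is the slowest master-stability rate of an explicit quotient network attached to $i$. Hence the GRT equals the largest SNRT to leading order, and the regularized SNRT is infinite for every node outside the fastest class.

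In linear response we also compute the finite part of the SNRT and obtain the sum rule $e^{2r\,\mathrm{GRT}}=\sum_i e^{2r\,\mathrm{SNRT}_i}$ for a simple slowest mode of rate $r$. As applications, we derive three classes of nodes in the deterministic scale-free network, matching those observed, and prove a linear degree law for hubs in the planar part of the Rössler system.

## 1. Introduction

Many networked systems function only while their units move in synchrony, and they are typically disturbed one node at a time. The master stability function (MSF) [1] decides whether synchrony survives small disturbances. Basin stability [2] measures how often it survives large ones. Neither says how the duration of the return depends on the node that was hit.

Mitra et al. [3] introduced the SNRT for this purpose, building on the regularized reaching time of Kittel et al. [4]. In their simulations of Rössler oscillators on a deterministic scale-free network, the nodes fell into three classes and the GRT was close to the largest SNRT. On random scale-free networks, the SNRT grew linearly with the degree and the GRT followed the average SNRT. These findings are numerical, and they presuppose that the limit defining the SNRT exists.

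The available theory covers other parts of the problem. Grabow et al. [5] obtained a network-wide synchronization time from the MSF. Kittel et al. [4] proved convergence of the regularized reaching time for fixed points. There, and for limit cycles, the asymptotic amplitude of a transient is described by isostables [6, 7]. Node-resolved results include numerical return times in power grids [8], and linear-response theories near stationary or phase-locked states [9, 10, 11].

Single-node perturbations form a set of zero volume, so statements about typical initial conditions do not apply to them. Linear response does not settle the matter either, because nonlinear terms can feed a slow mode that the perturbation does not excite directly. One obstruction to such feeding is known. External equitable partitions give invariant subspaces [12, 13], and they bound the controllable subspace of linear consensus dynamics [14].

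Our main result, Theorem 1, is that this is generically the only obstruction. It yields the recovery rate of every node from the graph and the MSF. The proof perturbs the equations near chosen points of a trajectory, a technique used by Golubitsky, Romano and Wang [15] and by Joly [16] to exclude accidental equalities between nodes. We need more than inequality of nodes: the trajectory must avoid a null set that is determined by its behaviour at infinite time. Theorems 2 and 3 then give exact relations between the SNRT and the GRT.

Section 2 states the results. Section 3 applies them to three examples, and Section 4 concludes. The longer proofs are in the appendices.

## 2. Methods

### 2.1. Preliminaries

Consider a connected simple graph with $N\ge2$ nodes, adjacency matrix $A$ and Laplacian $L$. The dynamics is
$$\dot x_j=F(x_j)+\epsilon\sum_k A_{jk}H(x_j,x_k),\qquad x_j\in\mathbb R^d,\quad d\ge2, \tag{1}$$
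where $F$ and $H$ are $C^\infty$, $H(x,x)=0$ and $\epsilon>0$. We write $x=\mathbf 1\otimes\bar x+\xi$, where $\bar x$ is the mean state and $\xi$ is the synchronization error.

Synchronized motion solves $\dot s=F(s)$. Let $\mu$ be an ergodic invariant probability measure of this flow, with compact support $\mathcal A$. The mode with Laplacian eigenvalue $\lambda$ obeys
$$\dot w=\big[DF(s(t))-\epsilon\lambda\,D_2H(s(t),s(t))\big]w. \tag{2}$$
Let $Y_\lambda(t,s)$ be its propagator and $\Lambda(\lambda)$ its largest Lyapunov exponent, that is, the MSF. We assume $\Lambda(\lambda)<0$ for all nonzero eigenvalues of $L$.

Let $\mathcal R\subset\mathcal A$ be the full-measure set of points that are Oseledets regular, with the exponents of $\mu$, for all modes including $\lambda=0$. Let $W(s)$ be the set of network states whose orbits approach $\mathbf 1\otimes s(t)$ exponentially. A state is *permissible* if it lies in
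$$\mathcal B=\bigcup_{s\in\mathcal R}W(s).$$
This set has positive volume when $\mu$ is a hyperbolic Sinai–Ruelle–Bowen (SRB) measure [17].

We speak of the *uniform case* if both of the following hold.

- $\mathcal A$ is a hyperbolic sink, a hyperbolic stable cycle, or an Axiom A attractor with SRB measure $\mu$.
- $\|Y_\lambda(t,s)\|\le Ce^{-\gamma t}$ on $\mathcal A$ for all nonzero eigenvalues $\lambda$, with $\gamma>0$.

Then $\mathbf 1\otimes\mathcal A$ is an attractor of the same type for (1), and $\mathcal B$ fills its ordinary basin up to a null set [17, 18].

### 2.2. Regularized reaching time

We measure the distance from synchrony by $|\xi|$. The last-entry time is
$$t_L(x,\delta)=\inf\{T\ge0:\ |\xi(t)|<\delta\text{ for all }t\ge T\}.$$
The regularized reaching time [4] is the limit of $t_L(x,\delta)-t_L(x_{\rm ref},\delta)$ as $\delta\to0$.

We say that an orbit *has rate* $r>0$ if $t^{-1}\ln|\xi(t)|\to-r$. Such an orbit satisfies $t_L=(1+o(1))\,r^{-1}\ln(1/\delta)$. The regularized reaching time between orbits of different rates is therefore infinite.

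### 2.3. Single-node recovery time (SNRT)

A perturbation $\Delta\ne0$ of node $i$ produces the state $\mathbf 1\otimes s+\mathbf e_i\otimes\Delta$. Let $\rho$ be any probability law for $(s,\Delta)\in\mathcal A\times(\mathbb R^d\setminus\{0\})$. Following [3], let $T_i(\delta)$ be the average of $t_L$ over a finite sample of permissible perturbations drawn from $\rho$. The SNRT of [3] is $T_i(\delta)-\min_jT_j(\delta)$, in the limit $\delta\to0$.

A partition of the nodes is *external equitable* if, for any two distinct cells $c,c'$, all nodes of $c$ have the same number $b_{cc'}$ of neighbours in $c'$. Equivalently, the space $V$ of vectors that are constant on cells is $L$-invariant. In that case $V\otimes\mathbb R^d$ is invariant under (1), and it carries the quotient system
$$\dot x_c=F(x_c)+\epsilon\sum_{c'\ne c}b_{cc'}H(x_c,x_{c'}). \tag{3}$$

We attach a rate to node $i$ by colour refinement.

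(i) Start from the partition into $\{i\}$ and the remaining nodes.

(ii) Split cells according to the entries of $L\mathbf 1_c$, for all current cells $c$, until nothing changes. The result $\pi_i$ is the coarsest external equitable partition with $\{i\}$ as a cell. Let $V_i$ be its space of cell-constant vectors.

(iii) Let $\Sigma_i$ be the set of nonzero eigenvalues of $L$ on $V_i$, and put
$$r_i=\min_{\lambda\in\Sigma_i}|\Lambda(\lambda)|. \tag{4}$$

To express genericity, we add to $H$ a random function $h=\sum_n\theta_nh_n$, where the $\theta_n$ are independent and uniform on $[-1,1]$. The $h_n$ enumerate the products of a coordinate vector of $\mathbb R^d$ with one of the following scalar functions.

- *Bumps.* For each rational ball $D\subset\mathbb R^{2d}$ whose closure misses the diagonal $\{x=y\}$, take a smooth function $0\le\chi_D\le1$. It vanishes outside $D$ and equals $1$ on the concentric ball of half the radius.
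- *Cut-off polynomials.* Take a monomial in $(x,y)$, times a quadratic monomial in $y-x$, times a compactly supported cutoff equal to $1$ on the ball of radius $m$, for $m=1,2,\dots$

Each $h_n$ is scaled so that $\|h_n\|_{C^n}\le2^{-n}\eta_0$, with $\eta_0>0$ as small as we like. Since $h$ and $Dh$ vanish on the diagonal, **adding $h$ changes neither the synchronized motion nor the MSF**. A property that holds for every $H$ and almost every $h$ is prevalent in the sense of [19].

**Theorem 1.**

(a) *For every $H$, every permissible perturbation of node $i$ satisfies $\limsup_{\delta\to0}t_L/\ln(1/\delta)\le1/r_i$.*

(b) *Fix $H$ and $\rho$. For almost every $h$, the network with coupling $H+h$ has the following property. For every node $i$, $\rho$-almost every permissible perturbation of $i$ has rate exactly $r_i$. Hence, almost surely,*
$$T_i(\delta)=\frac{1+o(1)}{r_i}\,\ln\frac1\delta\qquad(\delta\to0). \tag{5}$$
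*In the uniform case, (b) also holds with the ordinary basin in place of $\mathcal B$.*

Part (a) is proved in Appendix A, and part (b) in Appendices B and C. The genericity in (b) cannot be dropped, as Section 3.3 shows.

In the uniform case, compact subsets of the basin are attracted at a uniform exponential rate. For perturbations confined to such a subset, dominated convergence gives (5) for the exact mean as well.

Equation (5) shows that $T_i(\delta)-T_j(\delta)=(r_i^{-1}-r_j^{-1}+o(1))\ln(1/\delta)$. Thus **the SNRT of [3] is generically infinite at every node with $r_i<\max_jr_j$**. The rate $r_i$ depends on neither the threshold nor the size of the perturbation. It is therefore a well-defined version of the engineering resilience of a node proposed in [3].

### 2.4. Global relaxation time (GRT)

Let $T(\delta)$ be the average of $t_L$ over a finite sample of permissible states drawn from a density on $\mathbb R^{Nd}$. Put $r=\min_{\lambda\neq0}|\Lambda(\lambda)|$, where the minimum runs over the spectrum of $L$.

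**Theorem 2.** *For every $H$, almost every permissible state has rate $r$, and $r=\min_ir_i$. Consequently, on every network and for almost every $h$,*
$$T(\delta)\big/\max_iT_i(\delta)\to1\quad\text{almost surely as }\delta\to0.$$

*Proof.* The first claim, which is the prediction of [5], is Lemma A of Appendix A with $V=\mathbb R^N$.

Let $P_\lambda$ be the spectral projector of $L$ for an eigenvalue $\lambda\neq0$. Some node has $P_\lambda\mathbf e_i\neq0$. This vector lies in $V_i$, because $V_i$ is $L$-invariant and contains $\mathbf e_i$. So $\lambda\in\Sigma_i$, and therefore $r=\min_ir_i$. Now apply (5). ∎

### 2.5. Finite part and sum rule

To compare nodes of equal rate, we average the regularized reaching time over the logarithm of the threshold:
$$\bar T_{RR}(x)=\lim_{U\to\infty}\frac1U\int_0^U\big[t_L(x,e^{-u})-t_L(x_{\rm ref},e^{-u})\big]\,du. \tag{6}$$
This agrees with the ordinary limit whenever that exists.

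In this subsection we work in linear response, so that $\xi(t)=\sum_{\lambda\ne0}(P_\lambda\otimes Y_\lambda(t,s))\,\xi(0)$. We assume that $\Lambda=-r$ is attained at only one nonzero eigenvalue $\lambda_*$, with projector $P$ of rank $m$. We also assume that the top exponent of $Y_{\lambda_*}$ is simple. No genericity or mixing is needed.

The reference is a solution of rate $r$ along the same orbit $s(t)$. We draw $s$ from $\mu$ and, independently, perturbations from a nondegenerate centred Gaussian law on $\mathbb R^d$. Let $\bar T_i$ be the mean of (6) when node $i$ is perturbed. Let $\bar T$ be its mean when all nodes are perturbed independently.

**Theorem 3.** *The limit (6) exists almost surely. With the reference normalized as in the proof, there is a finite constant $C$, independent of $i$, such that*
$$\bar T_i=C+\frac{\ln P_{ii}}{2r},\qquad\qquad e^{2r\bar T}=\frac{e^{\psi(m/2)-\psi(1/2)}}{m}\sum_{i=1}^Ne^{2r\bar T_i}. \tag{7}$$
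*Here $\psi$ is the digamma function and $\ln0=-\infty$. For $m=1$ the prefactor equals $1$.*

*Proof.* By the Oseledets theorem, for each $s\in\mathcal R$ there are a unit vector $p_s$ and a solution $w_s$ of (2) such that
$$Y_{\lambda_*}(t,s)\Delta=(p_s\cdot\Delta)\,w_s(t)+o(|w_s(t)|),\qquad |w_s(t)|=e^{-rt+o(t)}.$$
All other modes are exponentially smaller. If node $j$ receives the perturbation $\Delta_j$, it follows that
$$|\xi(t)|=(|Pq|+o(1))\,|w_s(t)|,\qquad q_j=p_s\cdot\Delta_j.$$

Take as reference a solution of norm $|w_s(t)|$, and let $\tau(u)$ be its last-entry time for the threshold $e^{-u}$. Then $\tau$ is nondecreasing and $\tau(u)/u\to1/r$. For every constant $c$,
$$\frac1U\int_0^U[\tau(u+c)-\tau(u)]\,du=\frac1U\int_U^{U+c}\tau\,du-\frac1U\int_0^c\tau\,du\ \longrightarrow\ \frac cr .$$
Take $c=\ln|Pq|$ and any $\eta>0$. For large $u$, the time $t_L(x,e^{-u})$ lies between $\tau(u+c-\eta)$ and $\tau(u+c+\eta)$. Hence $\bar T_{RR}=r^{-1}\ln|Pq|$. If $Pq=0$, the upper bound holds for every $c$ and the limit is $-\infty$.

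For a perturbation of node $i$ we have $|Pq|=\sqrt{P_{ii}}\,|p_s\cdot\Delta|$. This gives the first formula, with $C=r^{-1}\mathbb E\ln|p_s\cdot\Delta|$.

Now perturb all nodes. Given $s$, the $q_j$ are independent centred Gaussians with a common variance $\sigma_s^2$, so $|Pq|^2$ has the law of $\sigma_s^2\chi^2_m$. Since $\mathbb E\ln\chi_m^2=\psi(m/2)+\ln2$, we obtain $2r(\bar T-C)=\psi(m/2)-\psi(1/2)$. The sum rule follows from $\sum_iP_{ii}=m$. ∎

For fixed points, the expression of the reaching time as the logarithm of an amplitude is in [4, 6]. The average (6) carries it over to chaotic motion.

The sum rule is unaffected by a common shift of all times, such as the normalization in [3]. For $m=1$ it implies
$$\max_i\bar T_i\ \le\ \bar T\ \le\ \max_i\bar T_i+\frac{\ln N}{2r},\qquad\qquad \bar T\ \ge\ \frac1N\sum_i\bar T_i+\frac{\ln N}{2r}.$$
The first inequality is nearly attained when the slowest mode is localized on one node. The last is attained when the mode has constant modulus.

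## 3. Examples

### 3.1. Deterministic scale-free network

The network $G_n$ of [20] is built recursively. The graph $G_0$ is one node, which is both its root and its only bottom node. To form $G_n$, take three copies of $G_{n-1}$. Join the root of the first copy, which remains the root, to the bottom nodes of the other two, which become the bottom nodes of $G_n$.

We call the $3^{n-1}$ nodes of the first copy *old* and the other nodes *new*. The network studied in [3] is $G_4$.

**Proposition 4.** *For $n\ge2$, the two smallest positive Laplacian eigenvalues $\lambda_2<\lambda_3$ of $G_n$ are simple. Every new node has $\min\Sigma_i=\lambda_2$, and every old node has $\min\Sigma_i=\lambda_3$.*

*Proof.* Let $\mathbf b_m$ be the indicator of the bottom nodes of $G_m$, and put $M_{m,g}=L(G_m)+g\,\mathrm{diag}(\mathbf b_m)$. Its smallest eigenvalue $\alpha_{m,g}$ is simple, has a positive eigenvector, and increases strictly with $g$. The eigenvector is constant on the bottom nodes, because they are permuted transitively by symmetries.

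The numbers $\alpha_m:=\alpha_{m,1}$ decrease strictly with $m$. To see this, place the eigenvector of $M_{m-1,1}$ on both outer copies in $G_m$, and place its bottom value on every node of the first copy. The quadratic form doubles, while the squared norm more than doubles.

Deleting the root from $M_{m,g}$ leaves the blocks $M_{0,1},\dots,M_{m-2,1},M_{m-1,g+1}$, each twice. By Cauchy interlacing, the second eigenvalue of $M_{n-1,1}$ therefore exceeds $\alpha_{n-2}$. Interlacing for $L(G_n)=M_{n,0}$ then shows that at most three of its eigenvalues lie below $\alpha_{n-2}$. We exhibit three.

The first is $0$. The second is $\alpha_{n-1}$: its eigenvector consists of the positive eigenvector of $M_{n-1,1}$, with opposite signs on the two outer copies, and zero on the old nodes.

For the third, put $R_{m,g}(\lambda)=\mathbf b_m^{\mathsf T}(M_{m,g}-\lambda)^{-1}\mathbf b_m$. The Schur complement of $M_{m,g}-\lambda$ at the root is
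$$S_{m,g}=2^{m+1}-2-\lambda-2\sum_{k\le m-2}R_{k,1}-2R_{m-1,g+1}. \tag{8}$$
On $(\alpha_{n-1},\alpha_{n-2})$, the function $S_{n,0}$ falls from $+\infty$ to $-\infty$, so it has a zero $\lambda_3$. The eigenvector $v$ equals $1$ at the root and $(M_{k,1}-\lambda_3)^{-1}\mathbf b_k$ on the blocks. It is positive on all old nodes, because $\lambda_3<\alpha_k$ for $k\le n-2$.

Thus $\lambda_2\in\Sigma_i$ for new nodes and $\lambda_3\in\Sigma_i$ for old nodes. Exchanging the outer copies fixes every old node $i$, and hence every vector of $V_i$. It reverses the eigenvector of $\lambda_2$, so $\lambda_2\notin\Sigma_i$. ∎

Suppose that $\Lambda(\lambda_2)>\Lambda(\lambda_3)>\Lambda(\lambda)$ for all larger eigenvalues $\lambda$. By Theorems 1 and 2, the new nodes generically set the GRT and lag behind the old nodes by
$$\big(|\Lambda(\lambda_2)|^{-1}-|\Lambda(\lambda_3)|^{-1}+o(1)\big)\ln(1/\delta).$$
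Among the old nodes, the proof of Theorem 3 applies on the exchange-symmetric subspace. It gives $\bar T_i-\bar T_j=|\Lambda(\lambda_3)|^{-1}\ln(v_i/v_j)$.

For $n=4$ this can be evaluated by hand. Eliminating the root gives
$$R_{0,g}=\frac1{g-\lambda},\qquad R_{m,g}=2R_{m-1,g+1}+\frac{4R_{m-1,g+1}^2}{S_{m,g}}.$$
Together with (8), this yields the following rounded values.

| $\lambda$ | $R_{1,1}$ | $R_{2,1}$ | $S_{2,1}$ | $S_{3,1}$ | $S_{4,0}$ |
|---|---|---|---|---|---|
| 0.27 | 3.48 | 16.93 | 0.45 | −2.45 | 7.40 |
| 0.28 | 3.59 | 20.23 | 0.37 | −2.92 | −3.46 |

The signs give $\alpha_3<0.27<\lambda_3<0.28<\alpha_2$. On the first 9 nodes, $v$ takes the values $1$, $R_{0,1}$, $R_{1,1}/2$ and $R_{1,1}/(2-\lambda_3)$, all below $2.1$. On the next 18 nodes we have $Lv>0$, so $v$ is smallest at the bottom nodes of their blocks, where it equals $R_{2,1}/4>4.2$.

We obtain classes of 9, 18 and 54 nodes, in the order observed in [3]. The two gaps have different origins. The first is finite, and exceeds $\ln2/|\Lambda(\lambda_3)|$ in linear response. The second diverges as $\delta\to0$.

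### 3.2. Hubs

Mitra et al. asked why the SNRT grows linearly with the degree in random scale-free networks. One mechanism is overdamping. It is already present in the planar part of their Rössler model:
$$\dot x_j=-y_j,\qquad \dot y_j=x_j+ay_j+\epsilon\sum_kA_{jk}(y_k-y_j).$$
This system is linear, so the evolution of $\xi$ does not depend on the synchronized motion.

**Proposition 5.** *Fix $a$, $\epsilon$, $\Delta=(\Delta^x,\Delta^y)$ and $0<\delta<|\Delta^x|$. Uniformly over networks with $\epsilon\lambda_2>a$, a perturbation of a node of degree $k\to\infty$ has*
$$t_L=(1+o(1))\,\epsilon k\ln(|\Delta^x|/\delta).$$

*Proof.* We have $|\xi(t)|^2=\sum_{\lambda\ne0}|P_\lambda\mathbf e_i|^2\,|Y_\lambda(t)\Delta|^2$. The generator of $Y_\lambda$ is $\begin{pmatrix}0&-1\\1&-\sigma\end{pmatrix}$ with $\sigma=\epsilon\lambda-a>0$. Each $|Y_\lambda(t)\Delta|$ is therefore nonincreasing.

As $\sigma\to\infty$, the eigenvalues of the generator are $-(1+o(1))/\sigma$ and $-(1+o(1))\sigma$. The slow spectral projector tends to $\mathrm{diag}(1,0)$.

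The weights $|P_\lambda\mathbf e_i|^2$ form a probability law on the spectrum, with mean $L_{ii}=k$ and variance $(L^2)_{ii}-k^2=k$. By Chebyshev's inequality, all but $k^{-1/2}$ of the weight lies within $k^{3/4}$ of $k$. Hence $|\xi(\epsilon k\tau)|\to e^{-\tau}|\Delta^x|$ for every $\tau>0$. Since $|\xi|$ is monotone, the claim follows. ∎

Here $k\to\infty$ at fixed $\delta$, whereas Theorem 1 takes $\delta\to0$ on a fixed network. We do not claim this law for the full Rössler system.

### 3.3. Two networks where simpler criteria fail

*Linear response can give the wrong rate.* Take two paths $a_1,\dots,a_5$ and $b_1,\dots,b_5$, with rungs $a_kb_k$ for $k\le4$.

Vectors that are equal on the two paths give the spectrum of a five-node path. Its first positive eigenvalue is $(3-\sqrt5)/2$, with an eigenvector that vanishes in the middle. On vectors that are opposite on the two paths, $L$ acts as the path Laplacian plus $\mathrm{diag}(2,2,2,2,0)$. Keeping only the last path edge bounds this below by $2-\sqrt2$. So $\lambda_2=(3-\sqrt5)/2$ is simple, and its eigenvector vanishes at $i=a_3$.

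Nevertheless, $\pi_i$ consists of singletons. It refines the distance classes $\{a_2,a_4,b_3\}$, $\{a_1,a_5,b_2,b_4\}$ and $\{b_1,b_5\}$. Counting neighbours separates the third class, then the second, and then the first.

Suppose that $\lambda_2$ is the unique slowest mode. For linear $F$ and $H$, node $a_3$ recovers at a rate strictly above $r$. After almost every arbitrarily small nonlinear change $h$, it recovers at rate $r$. If the missing rung is restored, a reflection fixes $a_3$, and no coupling lets $a_3$ excite that mode.

*Symmetry can miss a fast node.* Suppose that $i$ is adjacent to all other nodes. Then $\pi_i$ has two cells and $\Sigma_i=\{N\}$. Thus $r_i=|\Lambda(N)|$, however the other nodes are wired, even if the graph has no symmetry.

## 4. Conclusions

For generic coupling, the leading-order recovery time of a node is determined by colour refinement and the MSF, through (4) and (5). This holds for large perturbations and for chaotic synchrony. It identifies the GRT with the largest SNRT to leading order, and it shows that the regularized SNRT diverges whenever the rates of the nodes differ. Among nodes of equal rate, (7) gives the remaining differences in linear response.

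Several questions remain open. For one prescribed coupling, such as the linear coupling of [3], Theorem 1 gives only the upper bound (a). We have not verified an SRB property or the ordering of the MSF for the Rössler attractor. The finite part for large perturbations, and power grids with unequal injections, are not covered.

## Appendix A. Rates of typical orbits

**Lemma A.** *Let $V$ be the space of an external equitable partition with at least two cells. Let $r_V$ be the minimum of $|\Lambda(\lambda)|$ over the nonzero eigenvalues of $L$ on $V$. Then every permissible state in $V\otimes\mathbb R^d$ satisfies $\limsup t^{-1}\ln|\xi(t)|\le-r_V$. Lebesgue-almost every permissible state of this subspace has rate $r_V$.*

With $V=V_i$, the first claim is Theorem 1(a).

We restrict the flow to $V\otimes\mathbb R^d$ and write $r=r_V$ and $y(t)=\mathbf 1\otimes s(t)$ for $s\in\mathcal R$. We use two standard results of Pesin theory [17, 21], both of which allow zero exponents.

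**Stable manifolds.** $W(s)$ is an immersed $C^1$ manifold, and there is $\kappa>0$ with the following properties. Uniformly on compact pieces of $W(s)$, we have $|x(t)-y(t)|\le Ce^{-\kappa t}$. Variations $v$ tangent to $W(s)$ satisfy
$$|v(t)|\le C_\eta e^{-\kappa(t-T)+\eta T}|v(T)|\qquad(0\le T\le t)$$
for every $\eta>0$. The angle between the tangent space of $W(s(T))$ at $x(T)$ and the stable Oseledets space at $y(T)$ tends to zero as $T\to\infty$.

**Absolute continuity.** A measurable subset of $\mathcal B$ that meets every $W(s)$ in a set of zero leaf volume is Lebesgue null.

*Proof of Lemma A.* We may take $\kappa\le r$. We write $f\lesssim g$ if, for every $\eta>0$, we have $f\le C_\eta e^{\eta t}g$ for all $0\le T\le t$.

Since $\{\xi=0\}$ is invariant, $\dot\xi=K(x)\xi$ for a smooth matrix $K$. Along $y(t)$, this matrix is the direct sum of the transverse modes (2) in $V$. By Oseledets regularity, its propagator from $T$ to $t$ has norm at most $C_\eta e^{-(r-\eta)(t-T)+\eta T}$. Regularity also gives a solution of $\dot p=-K(y(t))^{\mathsf T}p$ with $|p(t)|=e^{rt+o(t)}$.

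For $x\in W(s)$, the difference $E(t)=K(x(t))-K(y(t))$ is $O(e^{-\kappa t})$. By Gronwall's inequality with $\eta<\kappa$, the propagator of $K(x(t))$ is $\lesssim e^{-r(t-T)}$. This proves the first claim.

Next, $\frac{d}{dt}(p\cdot\xi)=p\cdot E\xi$, whose modulus is $\lesssim e^{-\kappa t}$. So the amplitude
$$a(x)=\lim_{t\to\infty}p(t)\cdot\xi(t)$$
exists. It is an analogue of an isostable coordinate [6]. If $a(x)\ne0$, then $|\xi(t)|\ge|a(x)|/(2|p(t)|)$ for large $t$, and $x$ has rate $r$. By absolute continuity, it suffices to show that $a$ is $C^1$ on $W(s)$ and that $Da$ vanishes nowhere.

Let $v$ be a tangent variation with $|v(T)|=1$, and let $\zeta$ be its transverse part. Then
$$\dot\zeta=K(x)\zeta+(DK(x)v)\,\xi,$$
and variation of constants gives $|\zeta(t)|\lesssim e^{-r(t-T)}$. Therefore
$$\Big|\frac d{dt}(p\cdot\zeta)\Big|=\big|p\cdot\big(E\zeta+(DK\,v)\xi\big)\big|\lesssim e^{rT-\kappa t}+e^{\kappa T-\kappa t}\le2e^{rT-\kappa t}.$$
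With $T=0$, this shows that the derivatives of $p(t)\cdot\xi(t)$ converge locally uniformly. Hence $a$ is $C^1$. For general $T$, it gives
$$Da(x)\,v(0)=p(T)\cdot\zeta(T)+O\big(e^{(r-\kappa+\eta)T}\big).$$

All transverse directions at $y(T)$ are stable. For large $T$ we can therefore choose $v(T)$ so close to the direction of $p(T)$ that $p(T)\cdot\zeta(T)\ge|p(T)|/2=e^{rT+o(T)}$. This exceeds the error term, so $Da(x)\ne0$. ∎

## Appendix B. Separation of the cells at small times

Fix $i$, $s$ and $\Delta\ne0$. Let $x(t)$ be the perturbed orbit for the coupling $H+h$.

**Lemma B.** *For almost every $h$ there is $t_0>0$ with the following properties.*

1. *If $j$ and $l$ lie in different cells of $\pi_i$, then $x_j(t)\ne x_l(t')$ for all $t,t'\in[0,t_0]$ that are not both zero.*
2. *Each $x_j$ has a component whose derivative does not vanish on $(0,t_0]$.*

*Proof.* Let $\mathcal G$ be the space of real polynomials $g(u,v)$ divisible by $(v-u)^2$. For $g\in\mathcal G$, let $u^g$ be the analytic solution of the scalar model
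$$\dot u_j=\sum_kA_{jk}\,g(u_j,u_k),\qquad u(0)=\mathbf e_i .$$
Its Taylor coefficients are polynomials in $g$. We repeatedly use the fact that finitely many nonzero polynomials on a real vector space are simultaneously nonzero at some point.

*Step 1: leading terms.* Take $g=(v-u)^q$ with $q\ge2$, and put $n_0=0$ and $n_m=qn_{m-1}+1$. By induction on $m$, the series of a node at distance at least $m$ from $i$ vanishes to order at least $n_m$. For a node $j$ at distance exactly $m\ge1$, only the neighbours at distance $m-1$ contribute at that order. Thus
$$u_j^g=C_mc_jt^{n_m}+\dots,\qquad c_i=1,\qquad c_j=\sum_kc_k^{\,q},$$
where the sum runs over those neighbours and $C_m>0$ depends only on $m$ and $q$. Induction gives
$$1\le c_j\le N^{n_{m-1}}. \tag{B1}$$
For $q=2$ we also have $\dot u_i(0)>0$, so in that case no $u_j^g$ is constant.

*Step 2: different cells have different series for some $g$.* Write $j\sim l$ if $u_j^g\equiv u_l^g$ for all $g\in\mathcal G$. Then $\{i\}$ is a class. Choose $g$ such that no $u_j=u_j^g$ is constant and inequivalent nodes have different series. Choose a small $t>0$ at which inequivalent nodes have different values.

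For $j\sim l$, differentiate the identity $\dot u_j(t)=\dot u_l(t)$ with respect to $g$, in a direction $g_1\in\mathcal G$. Variation of constants gives
$$\sum_k(A_{jk}-A_{lk})\,g_1(u_j(t),u_k(t))+\sum_{k,k'}\int_0^tJ_{kk'}(t')\,g_1(u_k(t'),u_{k'}(t'))\,dt'=0,$$
with continuous kernels $J_{kk'}$ that do not depend on $g_1$.

The left side is the integral of $g_1$ against a compactly supported signed measure on the plane. By the Weierstrass theorem, this measure vanishes off the diagonal. The integral terms have no atoms, because each $u_k$ is analytic and nonconstant. So the off-diagonal atoms of the first sum vanish.

This means that $j$ and $l$ have equally many neighbours in each class other than their own. Hence $\sim$ is external equitable, and it refines $\pi_i$.

*Step 3: separation at unequal times.* Let $j,l\ne i$ lie in different cells, and let $u$ be the solution for $g=(v-u)^2$. We claim that for some $\tilde g\in\mathcal G$, with $w=u^{\tilde g}$, the origin of $\mathbb C^2$ is an isolated solution of
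$$u_j(t)=u_l(t'),\qquad w_j(t)=w_l(t'). \tag{B2}$$

Near the origin, the first equation defines finitely many irreducible branches $(t(z),t'(z))$. Neither coordinate vanishes identically on any of them. If the claim fails, then for each $\tilde g$ the second equation holds along some branch. For a given branch this is a system of polynomial conditions on $\tilde g$. Hence one branch serves for all $\tilde g$.

Multiplying $\tilde g$ by a real number $a$ rescales time. So $w_j(at(z))=w_l(at'(z))$ for all $a$. Comparing powers of $a$, the Taylor coefficients satisfy
$$w_{j,n}\,t(z)^n=w_{l,n}\,t'(z)^n\qquad\text{for all }n\text{ and all }\tilde g. \tag{B3}$$

Apply this to $\tilde g=(v-u)^q$. By Step 1, the nodes $j$ and $l$ have the same distance $m$ from $i$. Moreover $t'/t$ is a constant $\beta$, which satisfies $\beta^{n_m}=c_j/c_l$ for every $q\ge2$. By (B1), $|\ln|\beta||\le(\ln N)/q$. Letting $q\to\infty$ gives $|\beta|=1$, and so $\beta^{n_m}=1$ for every $q$.

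Let $Q$ be the value of $n_m$ at $q=2$, so that $\beta^Q=1$. At $q=2Q$ we have $n_m\equiv1\pmod Q$, and hence $\beta=1$. Now (B3) gives $j\sim l$, which contradicts Step 2.

*Step 4: transfer to the network.* Keep $j$, $l$ and $\tilde g$ as in Step 3. In the ring $\mathcal O=\mathbb R[[t,t']]$, let $\mathfrak m$ be the maximal ideal. Let $\mathcal I$ be the ideal generated by the Taylor series of the components of $x_j(t)-x_l(t')$. Consider the condition
$$\dim\mathcal O/(\mathcal I+\mathfrak m^{k+1})\le k. \tag{B4}$$
It says that a finite matrix of Taylor coefficients has at least a given rank. It is thus the nonvanishing of one of finitely many minors. It is also invariant under a rescaling of time.

Choose affine coordinates in which $s=0$ and $\Delta=(1,1,0,\dots,0)$, and put
$$h_*(x,y)=\big((y^1-x^1)^2,\ \tilde g(x^2,y^2),\ 0,\dots,0\big),$$
where $x^1,x^2$ and $y^1,y^2$ are the first two components of $x$ and $y$. For the system $\dot x_j=\sum_kA_{jk}h_*(x_j,x_k)$, the ideal $\mathcal I$ comes from (B2). It has finite codimension by the local Nullstellensatz, so (B4) holds for some $k$.

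Now take (1) with the coupling $H'+h_*/(\epsilon\sigma)$, where $H'$ is any smooth function. In the time $t/\sigma$, its Taylor coefficients tend to those of the model system as $\sigma\to0$. So (B4) holds for small $\sigma>0$.

Near the initial data, $h_*$ is a finite combination of the cut-off polynomials $h_n$. Freeze all other $\theta_n$. We have just shown that one of the minors is a nonzero polynomial in the remaining variables. Hence (B4) holds almost surely. The same argument, with Step 1, shows that almost surely every $x_j$ has a nonconstant Taylor series. This gives property 2.

Finally, (B4) forces two consecutive ideals in the chain $\mathcal I+\mathfrak m^n$, $0\le n\le k+1$, to coincide. So $\mathfrak m^n\subset\mathcal I+\mathfrak m^{n+1}$ for some $n$. By Taylor's theorem, every small real solution of $x_j(t)=x_l(t')$ then satisfies $|(t,t')|^n\le C|(t,t')|^{n+1}$. The origin is therefore an isolated solution. This gives property 1 for $j,l\neq i$. If one of the two nodes is $i$, property 1 follows from $\Delta\neq0$. ∎

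## Appendix C. Proof of Theorem 1(b)

Fix $i$, $s$ and $\Delta\neq0$, and work in the quotient system (3) for $\pi_i$. For each ordered pair of distinct cells $e=(c,c')$ with $b_{cc'}>0$, consider the curve
$$\gamma_e(t)=(x_c(t),x_{c'}(t))\in\mathbb R^{2d}.$$
Since the graph is connected, every cell is the first entry of some such pair. We call a time $T>0$ in the interval of existence *good* if the following hold.

- (G1) The points $x_c(T)$ are pairwise distinct.
- (G2) $\gamma_e(T)\ne\gamma_f(t')$ for all $e,f$ and all $t'\in[0,T)$.
- (G3) $\dot x_c(T)\ne0$ for all $c$.

By Lemma B, almost surely all sufficiently small $T>0$ are good.

*Step 1: regular coincidences have probability zero.* Consider the maps
$$x_c(T)-x_{c'}(T),\qquad\gamma_e(T)-\gamma_f(t'),\qquad\dot x_c(T)$$
as functions of $\theta$ and of the times. Call a zero *regular* if the partial derivatives in the $\theta_n$ span the target space.

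Since $d\ge2$, each map has more components than time variables. Take a finite index set $I$ and freeze the other $\theta_n$. The zeros at which the derivatives in $\theta_I$ span the target form a manifold of dimension less than $|I|$. Its projection to $\theta_I$ is null. By Fubini's theorem and a countable union over $I$, almost surely none of the maps has a regular zero.

*Step 2: control through points that are visited once.* Suppose that $0<t_1<T$. Suppose also that each point $\gamma_e(t_1)$ is off the diagonal and is visited during $[0,T]$ only by $\gamma_e$, and only at time $t_1$.

Let $D$ be a small ball whose inner half contains $\gamma_e(t_1)$, where $e=(c,c')$. By compactness, only $\gamma_e$ enters $D$, and only at times close to $t_1$. Let $\Psi$ be the propagator of the variational equation. The derivative of $x(T)$ in the direction of the bump $\chi_D\mathbf e_a$ is
$$\epsilon b_{cc'}\int_0^T\chi_D(\gamma_e(t))\,\Psi(T,t)(\mathbf e_c\otimes\mathbf e_a)\,dt .$$
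As $D$ shrinks, its direction tends to that of $\Psi(T,t_1)(\mathbf e_c\otimes\mathbf e_a)$. These vectors form a basis. So finitely many bumps make $\theta\mapsto x(T)$ a submersion. These bumps do not affect the orbit until shortly before $t_1$.

*Step 3: almost surely, every time is good.* Suppose that all times in $(0,T)$ are good. Then $(e,t)\mapsto\gamma_e(t)$ is injective for $0<t<T$, and it avoids both the diagonal and the initial points. Step 2 therefore applies to every $t_1\in(0,T)$, except the finitely many at which some $\gamma_e(t_1)$ equals some $\gamma_f(T)$.

A failure of (G1) at $T$ would thus be a regular zero. So would a failure of (G2), as we see by choosing $t_1>t'$. By Step 1, both conditions hold at $T$.

It follows that $\gamma_e(T)$ is off the diagonal and is visited during $[0,T]$ only by $\gamma_e$, at time $T$. Take a small bump equal to $1$ near this point. The derivative of $\dot x_c(T)$ in its direction is $\epsilon b_{cc'}\mathbf e_a$, up to an error bounded by a constant times the time spent in the ball. This time tends to zero with the radius. A failure of (G3) would therefore also be a regular zero. Hence $T$ is good.

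Slightly later times are good as well. Conditions (G1) and (G3) persist by continuity. Suppose that (G2) fails along a sequence, so that $\gamma_e(T_n)=\gamma_f(t_n)$ with $t_n<T_n$ and $T_n\downarrow T$. Since $T$ is good, we must have $t_n\to T$ and $f=e$. This contradicts the local injectivity of $\gamma_e$ given by (G3).

By continuous induction, every time in the interval of existence is good.

*Step 4: the exceptional set is avoided.* For the coupling with parameters $\theta$, let $Z_\theta\subset V_i\otimes\mathbb R^d$ be the set of permissible states that do not have rate $r_i$. It is null by Lemma A. In the uniform case we may use the ordinary basin here, because the last statement of Section 2.1 applies equally to the quotient system.

Let $\mathcal E$ be the event that our initial state lies in $Z_\theta$. It is the projection of a Borel set, and hence measurable. The same holds jointly in $(\theta,s,\Delta)$.

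Take $\theta\in\mathcal E$ for which all times are good. Each point $\gamma_e(1)$ is then visited exactly once in $[0,\infty)$, and all the curves tend to the diagonal. By Step 2, there are a finite set $I$ of bumps and an integer $T\ge2$ with two properties.

- The map $\theta_I\mapsto x(T)$ is a submersion at $\theta$.
- No curve meets the supports of these bumps at any time $t\ge T$.

Let $\theta'$ be obtained from $\theta$ by setting $\theta_I=0$. After time $T$, our orbit is also an orbit of the system with parameters $\theta'$. Permissibility and the rate depend only on the tail of an orbit, so $x(T)\in Z_{\theta'}$.

The null set $Z_{\theta'}$ does not depend on $\theta_I$, and the preimage of a null set under a submersion is null. By Fubini's theorem, the part of $\mathcal E$ that belongs to a given pair $(I,T)$ has probability zero. There are countably many such pairs, so $\mathcal E$ has probability zero.

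This holds for every $i$, $s$ and $\Delta\ne0$. Integrating over $\rho$ and applying Fubini's theorem once more proves Theorem 1(b). ∎
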